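# The error probability of a typical random code: logarithmic term and exact tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merhav determined $-\mathbb E\ln P_e$ for random constant-composition codes up to an error $o(n)$. For maximum-likelihood decoding on any strictly positive discrete memoryless channel, we determine it up to $O(1)$, at every positive rate below the mutual information. Above an explicit rate, $P_e/\mathbb EP_e\to1$ exponentially fast. Below that rate, $P_e$ has a new polynomial prefactor and power-law fluctuations. For every channel and decoding metric in Merhav's theorem, we also determine the exact decay rates of both tails of $-\frac1n\ln P_e$.

## 1. Setting and previous results

Let $W$ be a channel between finite alphabets $\mathcal X,\mathcal Y$, and let $P$ be a distribution of full support on $\mathcal X$. Let $T$ be the type class of an $n$-type $P_n$ with $\|P_n-P\|_\infty\le1/n$. The code $\mathcal C=(X_1,\dots,X_M)$ consists of $M=\lceil e^{nR}\rceil$ independent uniform elements of $T$. We assume $0<R<H(P)$, since at larger rates every such code has error probability tending to 1.

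Fix a continuous real function $g$ of distributions on $\mathcal X\times\mathcal Y$. On receiving $y$, the generalized likelihood decoder outputs $m$ with probability proportional to $e^{ng(\hat P_{X_my})}$, where $\hat P$ denotes the joint type. Let $P_e$ be the average error probability of $\mathcal C$.

Let $\mathcal Q$ be the compact set of distributions $Q_{XX'Y}$ with $Q_X=Q_{X'}=P$ and $Q_{Y|X}\ll W$. Put
$$D(Q)=D(Q_{Y|X}\|W|Q_X),\qquad I(Q)=I_Q(X;X').$$
Let $\alpha(Q_Y)$ be the maximum of $g(\tilde Q)-I_{\tilde Q}(X;Y)+R$ over couplings $\tilde Q$ of $P$ and $Q_Y$ with $I_{\tilde Q}(X;Y)\le R$. Set
$$\tilde\kappa(Q)=I_Q(X';XY)+[\max\{g(Q_{XY}),\alpha(Q_Y)\}-g(Q_{X'Y})]_+.$$
Merhav's theorem [1], which followed [2,3], states that
$$-\mathbb E\ln P_e=nE_{\rm trc}+o(n),\qquad E_{\rm trc}=\min_{Q\in\mathcal Q:\,I(Q)\le2R}\{D(Q)+\tilde\kappa(Q)-R\}.\tag{1}$$
His expurgated exponent $E_{\rm ex}$ [4] is the same minimum over $I(Q)\le R$.

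The strongest related results I know are the following.

* **Concentration.** The variable $\mathsf E_n=-\frac1n\ln P_e$ converges in probability to $E_{\rm trc}$ [5,6]. Dual bounds are given in [7]. At positive rates, these results locate $\ln P_e$ only to within $o(n)$.
* **Upper tail.** Tamir, Merhav, Weinberger and Guillén i Fàbregas [5] gave double-exponential upper and lower bounds for the upper tail of $\mathsf E_n$. They do not match in general; see also [8].
* **Lower tail.** The exponential bounds in [5] match for some channels, and a tight formula was announced in the conference version [9]. Ahlswede and Dueck [10] proved a double-exponential upper bound at high rates.
* **Prefactors.** Polynomial prefactors are known for the ensemble average $\mathbb EP_e$; see [11–13] for i.i.d. codewords. At low rates this average is exponentially larger than the typical value.

**Notation.** The relations $\lesssim,\gtrsim,\asymp$ hold up to positive constants for large $n$. We write $\langle Q,f\rangle=\sum Qf$, and "poly" denotes a factor $n^{O(1)}$.

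## 2. New results

### Maximum-likelihood decoding

Assume $W(y|x)>0$ for all $x,y$. This is exactly when the likelihood metric $g(Q)=\langle Q,\ln W\rangle$ is real-valued. Assume also $I(P,W)>0$. Define:

* the Bhattacharyya distance $d(x,x')=-\ln\sum_y\sqrt{W(y|x)W(y|x')}$;
* for $\rho\ge1$, the coupling $Q_\rho$ of $P$ with itself that minimizes $\langle Q,d\rangle+\rho I(Q)$, and $d_\rho=\langle Q_\rho,d\rangle$;
* for $0\le\lambda\le1$, the channel $V_\lambda$ that minimizes $D(V\|W|P)+\lambda I(P,V)$, and the minimum value $E_0(\lambda)$;
* the rates $R_f=I(Q_1)/2$ and $R_{\rm cr}=I(P,V_1)$.

Section 4 shows that $0<2R_f\le R_{\rm cr}$ and that the parameters in the following table exist.

| Rate | Parameter | $E_*$ | $\theta$ |
|---|---|---|---|
| $0<R<R_f$ | $\rho>1$ with $I(Q_\rho)=2R$ | $d_\rho+R$ | $(1+\rho)/2$ |
| $R_f\le R\le R_{\rm cr}$ | $\lambda=1$ | $E_0(1)-R$ | $1/2$ |
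| $R_{\rm cr}<R<I(P,W)$ | $\lambda\in(0,1)$ with $I(P,V_\lambda)=R$ | $E_0(\lambda)-\lambda R$ | $(1+\lambda)/2$ |

**Theorem 1.** Let $W>0$ and $0<R<I(P,W)$. Use maximum-likelihood (ML) decoding, and put $Z_n=n^\theta e^{nE_*}P_e$.

(a) We have $\mathbb E|\ln Z_n|=O(1)$. In particular,
$$\boxed{-\mathbb E\ln P_e=nE_*+\theta\ln n+O(1).}$$

(b) If $R<R_f$, then $\mathbb P(Z_n>u)\asymp u^{-1/\rho}$ uniformly for $1\le u\le e^{\sqrt n}$.

(c) If $R>R_f$, then $\mathbb E|P_e/\mathbb EP_e-1|\le e^{-cn}$ for some $c>0$ and all large $n$.

The likelihood metric gives an error probability between one and two times the ML error probability [14]. Indeed, if $\pi$ is the posterior, its success probability is $\mathbb E\sum_m\pi_m^2\ge(\mathbb E\max_m\pi_m)^2$. So (a) also holds for that decoder, and $E_*=E_{\rm trc}$.

### Arbitrary channels and metrics

Define, with minima over $\mathcal Q$,
$$\kappa(Q)=I_Q(X';XY)+[g(Q_{XY})-g(Q_{X'Y})]_+\ \ge I(Q),$$
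$$\Psi(t)=\min_{I(Q)\le t}\{D(Q)+[\kappa(Q)-R]_+\},\qquad \Delta(t)=\min_{I(Q)\le t}\{D(Q)+\kappa(Q)-I(Q)\}.$$
The function $\Psi$ is modelled on the Csiszár–Körner exponent [15]. Let
$$t_-(E)=\min\{t\ge0:\Delta(t)\le E-R\},\qquad t_+(E)=\min\{t\ge0:\Psi(t)\le E\}.$$

**Theorem 2.** Let $W$ be any channel and $g$ any continuous real metric.

(a) If $0<E<\min\{R,E_{\rm trc}\}$, then $\mathbb P(\mathsf E_n\le E)=\exp(-e^{n(R-E)+o(n)})$.

(b) If $R<E<E_{\rm trc}$ and $t_-$ is continuous at $E$, then $\mathbb P(\mathsf E_n\le E)=e^{-n(t_-(E)-2R)+o(n)}$.

(c) If $E_{\rm trc}<E<E_{\rm ex}$ and $t_+$ is continuous at $E$, then $\mathbb P(\mathsf E_n\ge E)=\exp(-e^{n(2R-t_+(E))+o(n)})$.

(d) If $E>E_{\rm ex}$, then $\mathbb P(\mathsf E_n\ge E)=\exp(-e^{nR+o(n)})$ along those $n$ for which this probability is nonzero.

The functions $t_\pm$ are monotone, so the continuity conditions exclude at most countably many $E$.

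**What is new.** To my knowledge, all parts of Theorem 1 are new. In Theorem 2, the main contribution is the upper bound on the probability in (c) and (d), which closes the upper-tail gap of [5]. The lower bound in (c) corresponds to one in [5]. Part (a) extends [10] to every metric and shows that the rate is exact. Part (b) completes the picture, and I claim no priority for it over [5,9]. The proofs do not use (1); they also reprove it.

## 3. Estimates for a general metric

**Lemma 1.** The functions $\Psi,\Delta$ are nonincreasing and continuous. Moreover, $\Psi(2R)=E_{\rm trc}$, $\Psi(R)=E_{\rm ex}$, $\Delta(H(P))=0$, and
$$\Delta(t)\ge\Psi(t)+R-t\qquad(t\ge R).\tag{2}$$

*Proof.* Compactness gives right continuity. For left continuity, replace $X'$ by an independent $P$-distributed variable with probability $\delta$. By convexity, this multiplies $I(Q)$ by at most $1-\delta$.

Taking $X'=X$ and $Q_{Y|X}=W$ gives $\Delta(H(P))=0$. Inequality (2) follows from $[\kappa-R]_+\le\kappa-I(Q)+t-R$, valid when $I(Q)\le t$.

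It remains to show that $\min_{I(Q)\le t}\{D+\tilde\kappa-R\}=\Psi(t)$ for $t\ge R$. Clearly $\tilde\kappa\ge\kappa$. Also $\tilde\kappa\ge R$: either $I_Q(X';Y)>R$, or $\alpha(Q_Y)\ge g(Q_{X'Y})-I_Q(X';Y)+R$. This proves "$\ge$".

Conversely, let $Q$ attain $\Psi(t)$. If $\alpha(Q_Y)\le g(Q_{XY})$, then $\tilde\kappa=\kappa$ and we are done. Otherwise keep $Q_{XY}$, and choose $X'$ so that $X-Y-X'$ is Markov and $Q_{X'Y}$ attains $\alpha(Q_Y)$. The new distribution has $I(Q)\le R$, $\tilde\kappa=R$, and the same $D\le\Psi(t)$. ∎

**Types.** Let $\mathcal Q_n$ be the set of $n$-types defined like $\mathcal Q$, with $P_n$ in place of $P$. Limit points of sequences from $\mathcal Q_n$ lie in $\mathcal Q$. Conversely, every $Q\in\mathcal Q$ is such a limit: first make $Q_{XX'}$ positive by the mixing above, then round. We use the standard type-counting estimates.

For $X$ uniform on $T$, the law of $\hat P_{xX}$ is the same for all $x\in T$. Hence the joint types of the pairs $(X_m,X_k)$, $m<k$, are pairwise independent. If $N$ counts the pairs whose type lies in a given set, the second moment method gives
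$$\mathbb P(N>0)\ge\frac{\mathbb EN}{1+\mathbb EN}.\tag{3}$$

**A proxy for the error.** For a list $S$ of elements of $T$, put
$$r(x,x',y)=\min\{1,e^{n[g(\hat P_{x'y})-g(\hat P_{xy})]}\},\qquad f(x;S)=\sum_yW^n(y|x)\min\Big\{1,\sum_{x'\in S}r(x,x',y)\Big\}.$$
The function $f$ is monotone and subadditive in $S$. Write $F=MP_e$, and let $\mathcal C_{-m}$ be the code without its $m$th word. Since $\frac12\min\{1,z\}\le z/(1+z)\le\min\{1,z\}$,
$$\tfrac12\sum_mf(X_m;\mathcal C_{-m})\le F\le\sum_mf(X_m;\mathcal C_{-m}).\tag{4}$$
If $Q\in\mathcal Q_n$ and $(x,x')$ has type $Q_{XX'}$, then
$$\sum_{y:\hat P_{xx'y}=Q}W^n(y|x)\,r(x,x',y)=e^{-n[D(Q)+\kappa(Q)-I(Q)]+O(\ln n)}.\tag{5}$$
Define $f^{\le t}$ like $f$, retaining only those $x'\in S$ with $I(\hat P_{xx'})\le t$. Define $f^{>t}$ using the remaining $x'$.

**Lemma 2.** (i) Uniformly over lists $S$ with $|S|\le M$, for $X$ uniform on $T$,
$$\mathbb Ef^{\le t}(X;S)\le e^{-n\Psi(t)+o(n)}.$$
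Here $t=\infty$ is allowed. The same bound holds for $f^{>t}$, with the constraint in $\Psi$ replaced by $I(Q)\ge t$.

(ii) Let $t\ge R$, $\epsilon>0$, and $b=\exp\{-n(\min\{\Psi(R),\Delta(t)\}-2\epsilon)\}$. For large $n$,
$$\mathbb P\big(f^{\le t}(X_m;\mathcal C_{-m})>b\text{ for some }m\big)\le\exp(-e^{n\epsilon/2}).$$

*Proof.* Let $N_Q(x)$ count the $x'\in S$ with $\hat P_{xx'}=Q_{XX'}$. Split the inner sum in $f$ according to the triple type. The part belonging to $Q$ vanishes unless $\hat P_{xy}=Q_{XY}$, an event of $W^n$-probability at most $e^{-nD(Q)}$. Together with (5), this gives
$$f^{\le t}(x;S)\le{\rm poly}\sum_{Q\in\mathcal Q_n:\,I(Q)\le t}e^{-nD(Q)}\min\{1,N_Q(x)e^{-n[\kappa(Q)-I(Q)]}\},\tag{6}$$
and similarly for $f^{>t}$. Since $\mathbb EN_Q(X)\le{\rm poly}\cdot e^{n(R-I(Q))}$, Jensen's inequality proves (i).

In (ii), $N_Q(X_m)$ is binomial. The Chernoff bound shows that it exceeds $e^{n([R-I(Q)]_++\epsilon)}$ with probability at most $\exp(-e^{n\epsilon})$. Take a union bound over $m$ and $Q$. Outside the resulting event, the terms of (6) with $I(Q)\le R$ are at most $e^{-n(\Psi(R)-\epsilon)+o(n)}$. The others are at most $e^{-n(\Delta(t)-\epsilon)+o(n)}$. ∎

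## 4. Local estimates

In Sections 4 and 5, $W>0$ and $I(P,W)>0$.

### The optimizers

The objectives defining $Q_\rho$ and $V_\lambda$ are strictly convex, with inward slope $-\infty$ at the boundary. Their minimizers are therefore unique, strictly positive, and continuous in the parameter. By uniqueness, $Q_\rho$ is symmetric. Since $I(Q_\rho)\le\max d/\rho$ and $V_0=W$, the parameters in the table exist.

Let $q$ be the output distribution of $P\times V_\lambda$. The Lagrange conditions, which are also sufficient, read
$$\ln\frac{Q_\rho(x,x')}{P(x)P(x')}=a(x)+a(x')-\frac{d(x,x')}\rho,\tag{7}$$
$$W(y|x)=q(y)e^{(1+\lambda)i(x,y)-c(x)},\qquad i(x,y)=\ln\frac{V_\lambda(y|x)}{q(y)},\tag{8}$$
for some functions $a,c$ with $\langle P,c\rangle=E_0(\lambda)$.

Neither $Q_\rho$ nor $P\times V_\lambda$ is a product distribution. In the first case, $d(x,x)=0$ would force $a=0$ and then $d=0$. In the second, (8) would make all rows of $W$ equal. In particular $R_f>0$.

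Define
$$Q^\lambda(x,x',y)=q(y)P(x)P(x')e^{i(x,y)+i(x',y)}.$$
Under $Q^\lambda$, the chain $X-Y-X'$ is Markov, so $I(Q^\lambda)\le I(P,V_\lambda)$. By (8), the $XX'$-marginal of $Q^1$ satisfies (7) with $\rho=1$ and $a=c/2$. It therefore equals $Q_1$. Consequently,
$$I(Q^1)=2R_f\le R_{\rm cr},\qquad E_0(1)=d_1+2R_f.\tag{9}$$

### A random joint type

Let $Q^*$ be a strictly positive, non-product distribution on $\mathcal X\times\mathcal B$, with marginals $P,q$. Put $i=\ln(Q^*/(P\times q))$ and $I^*=\langle Q^*,i\rangle$.

Fix $z\in\mathcal B^n$ and let $X$ be uniform on $T$. Write $N=n\hat P_{Xz}$ and $i_n=\langle N,i\rangle$. Call $z$ *balanced* if every letter $b$ occurs at least $nq(b)/2$ times.

**Lemma 3.** (i) For all $z$, $\mathbb Ee^{i_n}\le{\rm poly}$. Uniformly over balanced $z$ and real $u$,
$$\mathbb P(i_n\ge u)\lesssim n^{-1/2}e^{-u}.$$

(ii) There is $\tau>0$ such that for each $A$ there is $A'$ with the following property. Uniformly over $\|n\hat P_z-nq\|_\infty\le A\sqrt n$ and $|u-nI^*|\le A\sqrt n$,
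$$\mathbb P\big(u\le i_n<u+\tau,\ \|N-nQ^*\|_\infty\le A'\sqrt n\big)\gtrsim n^{-1/2}e^{-u}.$$

*Proof.* Put $k=|\mathcal X|$ and $\nu=(k-1)(|\mathcal B|-1)$. Let $\tilde{\mathbb P}$ be the product law $\prod_jQ^*(x_j|z_j)=P^n(x)e^{i_n}$. For $x\in T$,
$$\mathbb P(X=x)=e^{-i_n}\tilde{\mathbb P}(x)/P^n(T),\qquad P^n(T)\asymp n^{-(k-1)/2}.$$
This proves the first assertion.

Let $z$ be balanced. Under $\tilde{\mathbb P}$, the columns $N_b$ of $N$ are independent multinomials, each with $\asymp n$ trials. Denote their means by $\bar N_b$. By Stirling's formula and Pinsker's inequality, each column value has probability
$$\lesssim n^{-(k-1)/2}e^{-c\|N_b-\bar N_b\|_2^2/n}.$$
(If an entry is below half its mean, the probability is exponentially small, which absorbs the polynomial factor.) Within distance $O(\sqrt n)$ of the mean, the probability is $\asymp n^{-(k-1)/2}$. Thus every table $N$ with the required margins satisfies
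$$\mathbb P(N)\lesssim n^{-\nu/2}e^{-\langle N,i\rangle}e^{-c\|N-\bar N\|_2^2/n},\tag{10}$$
and $\mathbb P(N)\asymp n^{-\nu/2}e^{-\langle N,i\rangle}$ if $N-\bar N=O(\sqrt n)$.

Integer tables with these margins are parametrized by the $\nu$ entries outside one row and one column. The quantity $\langle N,i\rangle$ is affine in these coordinates. Some coefficient is nonzero: otherwise $i(x,b)$ would be a function of $x$ plus a function of $b$, and $Q^*$ would be a product. Distinguish such a coordinate, and let $\tau$ be the absolute value of its coefficient.

For any values of the other $\nu-1$ coordinates, exactly one integer value of the distinguished coordinate puts $\langle N,i\rangle$ in $[u,u+\tau)$. Summing (10) over the other coordinates bounds the probability of this window by $O(n^{-1/2}e^{-u})$. Summing over windows proves (i).

For (ii), choose each of the other coordinates within $\sqrt n$ of its value in $nQ^*$. There are $\gtrsim n^{(\nu-1)/2}$ choices. The hypotheses then force the whole table to be within $O(\sqrt n)$ of both $nQ^*$ and $\bar N$. It is therefore nonnegative for large $n$, and has probability $\gtrsim n^{-\nu/2}e^{-u}$. ∎

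### Two codewords

For $x,x'\in T$, define
$$\phi(x,x')=\sum_y\min\{W^n(y|x),W^n(y|x')\},\qquad d^{(n)}=\sum_jd(x_j,x'_j).$$

**Lemma 4.** Always $\phi\lesssim e^{-d^{(n)}}/\sqrt{1+d^{(n)}}$. If $n\hat P_{xx'}=nQ_\rho+O(\sqrt n)$, then $\phi\asymp n^{-1/2}e^{-d^{(n)}}$.

*Proof.* Let the $Y_j$ be independent, with laws proportional to $\sqrt{W(\cdot|x_j)W(\cdot|x_j')}$. Then
$$\phi=e^{-d^{(n)}}\,\mathbb Ee^{-|S|/2},\qquad S=\sum_j\ln\frac{W(Y_j|x_j)}{W(Y_j|x'_j)}.$$
The summands are bounded, and the $j$th has positive variance exactly when $d(x_j,x'_j)>0$. Hence $\sigma^2=\operatorname{Var}S\asymp d^{(n)}$. By the Berry–Esseen theorem, $S$ lies in any unit interval with probability $O(1/\sigma)$. Together with $\phi\le e^{-d^{(n)}}$, this gives the upper bound.

The mean of a summand is antisymmetric in $(x_j,x'_j)$, whereas $Q_\rho$ is symmetric. Under the second hypothesis, therefore, $\mathbb ES=O(\sqrt n)$ and $\sigma^2\asymp n$. Berry–Esseen now gives $\mathbb P(|S|\le L)\gtrsim n^{-1/2}$ for a sufficiently large constant $L$. ∎

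## 5. Proof of Theorem 1

For ML decoding, with any tie-breaking rule,
$$F=MP_e=\sum_y\Big(\sum_mW^n(y|X_m)-\max_mW^n(y|X_m)\Big).\tag{11}$$
Comparing terms for each $y$ shows that, for any family $\mathcal M$ of disjoint pairs of indices,
$$\sum_{\{m,k\}\in\mathcal M}\phi(X_m,X_k)\le F\le\sum_{m<k}\phi(X_m,X_k).\tag{12}$$
In particular $(\min W)^n\le F\le M$, so
$$|\ln F|=O(n)\quad\text{for every code.}\tag{13}$$

### Step 1. Rates below $R_f$

Here a few extreme pairs dominate, as in the frozen phase of Derrida's random energy model [16]. For later use, we first allow $R\le R_f$, taking $\rho=1$ when $R=R_f$.

Apply Lemma 3 with $Q^*=Q_\rho$ to a pair of codewords, and put
$$\zeta=i_n-2nR+\tfrac12\ln n,\qquad a_n=n^{-(1+\rho)/2}e^{-nd_\rho}.$$
By (7) and constant composition, $d^{(n)}=nd_\rho-\rho(i_n-2nR)+O(1)$. Lemmas 3(i) and 4 give
$$M^2\,\mathbb P(\zeta\ge v)\lesssim e^{-v}\quad\text{for all }v,\qquad \phi\lesssim a_ne^{\rho\zeta}\quad\text{if }\zeta\le\sqrt n.\tag{14}$$
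Call a pair *regular* if its table is within $A'\sqrt n$ of $nQ_\rho$, where $A'$ corresponds to $A=3$ in Lemma 3(ii). For $|v|\le2\sqrt n$,
$$M^2\,\mathbb P(\text{regular},\ v\le\zeta<v+\tau)\gtrsim e^{-v},\qquad \phi\asymp a_ne^{\rho\zeta}\quad\text{for regular pairs.}\tag{15}$$

Now let $R<R_f$, so that $\rho>1$, and let $0\le v\le\sqrt n$. By (12), (14) and Markov's inequality,
$$\mathbb P(F>a_ne^{\rho v})\le M^2\mathbb P(\zeta>v)+\frac{M^2\,\mathbb E[\phi;\zeta\le v]}{a_ne^{\rho v}}\lesssim e^{-v}+e^{-\rho v}\sum_{j\ge0}e^{(\rho-1)(v-j)}\lesssim e^{-v}.$$
For the other direction, apply (3) to the regular pairs in the windows starting at $v$ and at $-v$. By (12), one such pair suffices to bound $F$ below. Thus, for some $c>0$,
$$\mathbb P(F\ge ca_ne^{\rho v})\gtrsim e^{-v},\qquad \mathbb P(F<ca_ne^{-\rho v})\lesssim e^{-v}.$$
Since $Z_n=(e^{nR}/M)F/a_n$, these bounds prove (b). Integrating the two tails up to $v=\sqrt n$, and using (13) beyond that point, proves (a) in this range.

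### Step 2. The ensemble average

For $R\ge R_f$, we show that
$$\mathbb EP_e\asymp n^{-\theta}e^{-nE_*}.\tag{16}$$
This is the constant-composition analogue of the estimates in [11–13].

Use Lemma 3 with $Q^*=P\times V_\lambda$. By (8), ML decoding ranks the words of $T$ by $i_n(x,y)$. Let $p(x,y)=\mathbb P(i_n(X',y)\ge i_n(x,y))$, with $X'$ uniform on $T$. With random tie-breaking, the error probability given the transmitted word $x$ and output $y$ is
$$\asymp1-(1-p)^{M-1}\asymp\min\{1,Mp\}.$$
Using (8) again,
$$\mathbb EP_e\asymp e^{-nE_0(\lambda)}\sum_yq^n(y)J(y),\qquad J(y)=\mathbb E_X\big[e^{(1+\lambda)i_n(X,y)}\min\{1,Mp(X,y)\}\big].$$

*Upper bound.* For every $y$, Lemma 3(i) gives $p\le{\rm poly}\cdot e^{-i_n}$. Since $\min\{1,z\}\le z^\lambda$, it follows that $J(y)\le{\rm poly}\cdot M^\lambda$. Unbalanced $y$ have exponentially small $q^n$-probability, so their contribution is negligible.

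For balanced $y$, we have $p\lesssim n^{-1/2}e^{-i_n}$. If $\lambda=1$, their total contribution is $O(M/\sqrt n)$, because $\sum_yq^n(y)e^{i_n(x,y)}=1$. If $0<\lambda<1$, then
$$J(y)\lesssim\sum_{u\in\mathbb Z}n^{-1/2}e^{\lambda u}\min\{1,Mn^{-1/2}e^{-u}\}\lesssim n^{-1/2}(M/\sqrt n)^\lambda.$$

*Lower bound.* For large $A$, the sequences $y$ allowed in Lemma 3(ii) have $q^n$-probability at least $1/2$. Fix such a $y$, and let $|u-nI^*|\le\sqrt n$.

If $i_n(x,y)\in[u,u+\tau)$, applying the lemma to the next window gives $p(x,y)\gtrsim n^{-1/2}e^{-u}$. The window $[u,u+\tau)$ therefore contributes
$$\gtrsim n^{-1/2}e^{\lambda u}\min\{1,Mn^{-1/2}e^{-u}\}$$
to $J(y)$. If $\lambda<1$, then $I^*=R$, and we take $u=\ln(M/\sqrt n)$. If $\lambda=1$, then $I^*\ge R$, and we take $\asymp\sqrt n$ disjoint windows in $[nI^*,nI^*+\sqrt n]$, each contributing $\gtrsim M/n$. Both cases match the upper bound, proving (16).

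### Step 3. The rate $R=R_f$

Use the notation of Step 1. By (9) and (16), $\mathbb EF\asymp\sqrt n\,a_n$.

Let $U$ be the sum of $\phi$ over regular pairs with $-2\sqrt n\le\zeta\le-\sqrt n$. By (15), each of the $\asymp\sqrt n$ windows in this range contributes $\gtrsim a_n$ to $\mathbb EU$. Thus $\mathbb EU\gtrsim\sqrt n\,a_n$.

Each summand is $O(a_ne^{-\sqrt n})$ and depends only on the joint type of its pair. Pairwise independence gives $\operatorname{Var}U\lesssim a_ne^{-\sqrt n}\,\mathbb EU$. Hence $U\ge\mathbb EU/2$ except with probability $O(e^{-\sqrt n})$.

By (14) and pairwise independence, the probability that two of the selected pairs share an index is
$$\lesssim M^3(e^{2\sqrt n}/M^2)^2=e^{4\sqrt n}/M.$$
So (12) gives $F\gtrsim\mathbb EF$ except with probability $O(e^{-\sqrt n})$. By (13), the negative part of $\ln(F/\mathbb EF)$ has bounded mean. Its positive part is at most $F/\mathbb EF$, which has mean 1. This proves (a) at $R_f$.

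### Step 4. Rates above $R_f$

We use Section 3 with $g(Q)=\langle Q,\ln W\rangle$. For $Q\in\mathcal Q$, equation (8) gives
$$D(Q)=D(Q_{XY}\|Q^\lambda_{XY})+E_0(\lambda)-\lambda\,\mathbb E_Qi(X,Y).$$
Since $[z]_+\ge z/(1+\lambda)$, it also gives
$$\begin{aligned}\kappa(Q)&\ge I_Q(X';XY)+\mathbb E_Q[i(X,Y)-i(X',Y)]\\&=D(Q_{X'|XY}\|Q^\lambda_{X'|Y}|Q_{XY})+\mathbb E_Qi(X,Y).\end{aligned}$$
Combining these with $[z]_+\ge\lambda z$ and the chain rule,
$$D(Q)+[\kappa(Q)-R]_+\ge E_*+\lambda D(Q\|Q^\lambda).\tag{17}$$

If $\lambda=1$, then $I(Q^\lambda)=2R_f<2R$. Otherwise $I(Q^\lambda)\le R$. We can therefore fix $t$ and $\epsilon$ with
$$\max\{R,I(Q^\lambda)\}<t<2R,\qquad 0<2\epsilon<2R-t.$$
Let $b$ be as in Lemma 2(ii). By (17) and (2), $\Psi\ge E_*$ and $\Delta(t)\ge E_*+R-t$. Since $\mathbb EF=e^{n(R-E_*)+o(n)}$,
$$b/\mathbb EF\le e^{-n(2R-t-2\epsilon)+o(n)}.\tag{18}$$

By (11), adding one codeword increases $F$ by
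$$\delta_m:=F(\mathcal C)-F(\mathcal C_{-m})=\sum_y\min\Big\{W^n(y|X_m),\max_{k\ne m}W^n(y|X_k)\Big\}\le f(X_m;\mathcal C_{-m}).$$
Lemma 2(i) gives $M\mathbb E\delta_1\le e^{o(n)}\mathbb EF$.

Put $\delta'_m=\min\{\delta_m,b\}$ and $\delta''_m=\delta_m-\delta'_m$. Evaluating the functions $f$ at $(X_m;\mathcal C_{-m})$, we have
$$\delta''_m\le f^{>t}+\mathbf 1\{f^{\le t}>b\}.$$
The divergence in (17) is bounded away from zero on $\{I(Q)\ge t\}$. The two parts of Lemma 2 therefore show that $M\mathbb E\delta_1''/\mathbb EF$ is exponentially small.

Write $\mathbb E_m$ for expectation given $X_1,\dots,X_m$. Since $F(\mathcal C_{-m})$ does not involve $X_m$,
$$F-\mathbb EF=\sum_m(\mathbb E_m\delta_m-\mathbb E_{m-1}\delta_m).$$
Use orthogonality of martingale differences for the $\delta'_m$, and the triangle inequality for the $\delta''_m$:
$$\mathbb E|F-\mathbb EF|\le\sqrt{Mb\,\mathbb E\delta_1}+2M\mathbb E\delta_1''.$$
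By (18) and the bounds above, this is at most $e^{-cn}\mathbb EF$, which proves (c). Markov's inequality and (13) then give $\mathbb E|\ln(F/\mathbb EF)|\to0$. With (16), this completes (a). ∎

## 6. Proof of Theorem 2

Now $W$ and $g$ are arbitrary. Put $K=Me^{-nE}$, so that $\mathsf E_n\le E$ is equivalent to $F\ge K$.

### The lower tail

For $b>0$, let $G=\sum_m\min\{b,f^{\le t}(X_m;\mathcal C_{-m})\}$. In the spirit of [10], split the competitors of each word into earlier and later ones. Subadditivity gives $G\le G_1+G_2$, where $G_1$ uses only earlier competitors and $G_2$ only later ones.

Expose the codewords in forward order for $G_1$ and in reverse order for $G_2$. Each is then a sum of adapted $[0,b]$-valued variables. By Lemma 2(i), their conditional means are at most $\mu/M$, where $\mu=Me^{-n\Psi(t)+o(n)}$ is deterministic. Since $e^z\le1+2z$ on $[0,1]$, we obtain $\mathbb Ee^{G_j/b}\le e^{2\mu/b}$. If $\Psi(t)>E$, then $\mu=o(K)$, and for large $n$
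$$\mathbb P(G\ge K)\le2e^{-K/(4b)}.\tag{19}$$

**Proof of (a).** Since $\kappa(Q)\ge I(Q)$, we have $\Psi(\infty)\ge\min\{\Psi(2R),R\}>E$. Equations (4) and (19), with $t=\infty$ and $b=1$, give $\mathbb P(F\ge K)\le2e^{-K/4}$.

Conversely, if the first $\lceil K\rceil+1$ codewords coincide, their success probabilities sum to at most 1, and so $F\ge K$. This happens with probability $|T|^{-\lceil K\rceil}=\exp(-e^{n(R-E)+o(n)})$. ∎

**Proof of (b).** Suppose that $E<E_{\rm trc}$, $t>2R$, and $\Delta(t)>E-R$. Separating the cases $I(Q)\le2R$ and $I(Q)>2R$ gives
$$\Psi(t)\ge\min\{\Psi(2R),\Delta(t)+R\}>E.$$
For small $\epsilon$, the number $b$ in Lemma 2(ii) satisfies $K/b\ge e^{n\epsilon}$.

If $F\ge K$, then by (4) at least one of three events occurs: some pair has empirical mutual information above $t$; some $f^{\le t}(X_m;\mathcal C_{-m})$ exceeds $b$; or $G\ge K$. The last two have double-exponentially small probability, by Lemma 2(ii) and (19). A union bound for the first gives
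$$\mathbb P(\mathsf E_n\le E)\le e^{-n(t-2R)+o(n)}.\tag{20}$$
Under the hypotheses of (b), inequality (2) implies $t_-(E)>2R$. Letting $t\uparrow t_-(E)$ proves the upper bound.

For the lower bound, take $E'\in(R,E)$ and $t=t_-(E')$. Approximate a minimizer of $\Delta(t)$ by types in $\mathcal Q_n$. By (3), a pair with the corresponding joint type occurs with probability at least $e^{-n(t-2R)+o(n)}$. By (4) and (5), this pair alone gives $F\ge e^{n(R-E')+o(n)}>K$. Let $E'\uparrow E$. ∎

### The upper tail

The following estimate closes the gap. Its proof counts errors with a cap on multiplicity. The capped count is monotone in the codebook, so no upper bound on the scores of the other codewords is needed.

**Lemma 5.** If $R<t<2R$ and $\Psi(t)<E$, then
$$\mathbb P(\mathsf E_n\ge E)\le\exp(-e^{n(2R-t)+o(n)}).$$

*Proof. Choice of type.* There is $Q\in\mathcal Q$ with
$$I(Q)\le t,\qquad\kappa(Q)>R,\qquad D(Q)+\kappa(Q)-R<E.\tag{21}$$
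To see this, start with a minimizer of $\Psi(t)$. If $\kappa\le R$, move linearly toward the distribution with the same $Q_{XY}$ and $X'=X$, where $\kappa=H(P)>R$. Stop when $\kappa$ is slightly above $R$. Then $D$ is unchanged and $I(Q)\le\kappa\le t$.

Choose $Q_n\in\mathcal Q_n$ tending to $Q$. Let $p=e^{-nI(Q)+o(n)}$ be the probability that two random words have joint type $(Q_n)_{XX'}$. For such a pair $(x,x')$, let $s$ be the number of $y$ completing it to type $Q_n$. Let $w$ be their total $W^n(\cdot|x)$-probability, and let $r$ be the common value of $r(x,x',y)$.

Put $h=\lfloor M/2\rfloor$, $\ell=\lceil1/r\rceil$, and $L=1+4hp$. For a list $S$, define
$$N_S(x,y)=\#\{x'\in S:\hat P_{xx'y}=Q_n\},\qquad U_S(x)=\frac1s\sum_y\min\{\ell,N_S(x,y)\},$$
$$\Phi(S)=\frac1{|T|}\sum_{x\in T}\min\{L,U_S(x)\}.$$
Since $r\ell\le2$,
$$f(x;S)\ge\tfrac12rw\,U_S(x).\tag{22}$$

*The first half of the code.* Adding a word $x'$ to $S$ increases $U_S(x)$ by at most 1, and only if $(x,x')$ has the chosen pair type. So it increases $\Phi$ by an amount in $[0,p]$.

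Fix any $S$ with $|S|\le h$. If the added word is uniform on $T$, the expected increase of $\Phi$ is at least
$$p\cdot\mathbb P\big(U_S(X)\le L-1,\ N_S(X,Y)<\ell\big),$$
where $(X,X',Y)$ is uniform on the type class of $Q_n$. We have $\mathbb EU_S(X)\le hp$, so the first condition fails with probability at most $1/4$. By Markov's inequality and type counting, the second fails with probability at most
$$r\,\mathbb EN_S(X,Y)\le rh\,e^{-nI_Q(X';XY)+o(n)}=e^{n(R-\kappa(Q))+o(n)}\to0.$$
For large $n$, the expected increase is therefore at least $p/2$, whatever $S$ is.

Now take $S=(X_1,\dots,X_h)$. The Azuma–Hoeffding inequality gives $\Phi(S)\ge hp/4$ except with probability $e^{-h/8}$.

*The second half of the code.* Condition on such an $S$. The variables $\min\{L,U_S(X_m)\}/L$, for $h<m\le2h$, are independent and lie in $[0,1]$. Their total mean is at least $h^2p/(4L)$. By the Chernoff bound,
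$$\sum_{h<m\le2h}U_S(X_m)\ge h^2p/8$$
except with probability $\exp(-h^2p/(32L))$. When this inequality holds, (4), (22), (5) and (21) give
$$F\ge rwh^2p/32=e^{n[2R-D(Q)-\kappa(Q)]+o(n)}>K.$$
Finally, $h^2p/L\ge\frac15\min\{h,h^2p\}$, and $\min\{h,h^2p\}\ge e^{n(2R-t)+o(n)}$. This bounds both exceptional probabilities as claimed. ∎

**Proof of (c).** For $E'\in(E_{\rm trc},E)$, Lemma 1 gives $t_+(E')\in(R,2R)$. Apply Lemma 5 with $t=t_+(E')$ and let $E'\uparrow E$. This proves the upper bound.

For the lower bound, fix $t\in(R,t_+(E))$, so that $\Psi(t)>E$. Let $\mathcal A$ be the event that every pair of codewords has empirical mutual information at most $t$.

Any $M$ words exclude at most a fraction $\eta={\rm poly}\cdot Me^{-nt}$ of $T$, and $\eta\to0$. Drawing the words sequentially gives
$$\mathbb P(\mathcal A)\ge(1-\eta)^M=\exp(-e^{n(2R-t)+o(n)}).$$
Given $\mathcal A$ and the other codewords, $X_m$ is uniform on a subset of $T$ of relative size at least $1-\eta$. Also, $f=f^{\le t}$ on $\mathcal A$. By (4) and Lemma 2(i),
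$$\mathbb E[F\mid\mathcal A]\le\frac{M}{1-\eta}e^{-n\Psi(t)+o(n)}=o(K).$$
Thus $\mathbb P(F\le K)\ge\mathbb P(\mathcal A)/2$ for large $n$. Let $t\uparrow t_+(E)$. ∎

**Proof of (d).** Lemma 5 applies to every $t\in(R,2R)$. Letting $t\downarrow R$ gives the upper bound. Conversely, every nonempty set of codes has probability at least $|T|^{-M}=\exp(-e^{nR+o(n)})$. ∎

**Recovery of (1).** By Lemma 1, every $E<E_{\rm trc}$ satisfies the hypotheses of (20) for some $t>2R$. Likewise, every $E>E_{\rm trc}$ satisfies those of Lemma 5 for some $t<2R$. Hence $\mathsf E_n\to E_{\rm trc}$ in probability. Since $0\le\mathsf E_n\le2\|g\|_\infty+o(1)$, the means converge too.

## 7. Scope

Theorem 1 does not treat mismatched metrics or channels with zeros, and it does not identify the $O(1)$ term. Theorem 2(d) does not decide for which $E>E_{\rm ex}$ the probability is nonzero. That is the problem of the reliability function for the given composition and decoder.

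## References

1. N. Merhav, "Error exponents of typical random codes," arXiv:1708.07301.
2. A. Barg and G. D. Forney, "Random codes: minimum distances and error exponents," *IEEE Trans. Inf. Theory* 48 (2002).
3. A. Nazari, A. Anastasopoulos and S. S. Pradhan, "Error exponent for multiple-access channels: lower bounds," arXiv:1010.1303.
4. N. Merhav, "The generalized stochastic likelihood decoder: random coding and expurgated bounds," *IEEE Trans. Inf. Theory* 63 (2017).
5. R. Tamir, N. Merhav, N. Weinberger and A. Guillén i Fàbregas, "Large deviations behavior of the logarithmic error probability of random codes," arXiv:1912.09657.
6. L. V. Truong, G. Cocco, J. Font-Segura and A. Guillén i Fàbregas, "Concentration properties of random codes," arXiv:2203.07853.
7. G. Cocco, A. Guillén i Fàbregas and J. Font-Segura, "Typical error exponents: a dual domain derivation," arXiv:2203.15607.
8. L. V. Truong and A. Guillén i Fàbregas, "Generalized random Gilbert–Varshamov codes: typical error exponent and concentration properties," arXiv:2211.12238.
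9. R. Averbuch, N. Merhav and A. Guillén i Fàbregas, "Large deviations of typical random codes," *Proc. ISIT* (2019).
10. R. Ahlswede and G. Dueck, "Good codes can be produced by a few permutations," *IEEE Trans. Inf. Theory* 28 (1982).
11. Y. Altuğ and A. B. Wagner, "Refinement of the random coding bound," arXiv:1312.6875.
12. J. Scarlett, A. Martinez and A. Guillén i Fàbregas, "A derivation of the asymptotic random-coding prefactor," arXiv:1306.6203.
13. J. Honda, "Exact asymptotics for the random coding error probability," arXiv:1506.03355.
14. J. Liu, P. Cuff and S. Verdú, "On α-decodability and α-likelihood decoder," *Proc. Allerton Conference* (2017).
15. I. Csiszár and J. Körner, "Graph decomposition: a new key to coding theorems," *IEEE Trans. Inf. Theory* 27 (1981).
16. B. Derrida, "Random-energy model: an exactly solvable model of disordered systems," *Phys. Rev. B* 24 (1981).
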